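\documentclass[pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ov}{\overline}
\newcommand{\Mc}{M_{\rm CTRW}}
\newcommand{\It}{{\cal I}_t}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Self-averaging and corrections to the CTRW description of
diffusion in the random comb model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk on a comb whose tooth lengths are independent,
identically distributed and frozen in time. The mean square displacement (MSD)
along the backbone is usually computed by replacing the comb with a continuous
time random walk (CTRW), and we determine the error of this replacement. For
every tooth length distribution, we prove that the ratio between the MSD of an
individual comb and the CTRW prediction tends to one almost surely, and we give
an explicit mean-square rate. For distributions decaying as
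$\ell^{-(1+\alpha)}$ we then obtain, for all $\alpha>0$ and with exact
amplitudes, the leading difference between the disorder-averaged MSD and the
CTRW result, as well as the limit law of the sample-to-sample fluctuations. In
the subdiffusive regime $\alpha<1$ the relative difference decays as
$t^{-(1-\alpha)/4}$, and the fluctuations are Gaussian with relative size
$t^{-(1-\alpha)/8}$. They become stable for $1\le\alpha<2$ and are again
Gaussian for $\alpha\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Transport in branched media, from percolation clusters to spiny dendrites, is
slowed down by the time that particles spend in dead ends. The comb is the
simplest geometry with this feature \cite{Weiss}. When the length $\ell$ of its
teeth is random, with a distribution decaying as $\ell^{-(1+\alpha)}$, the mean
square displacement (MSD) along the backbone grows as $t^{\gamma}$. Here
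$\gamma=(1+\alpha)/2$ for $\alpha<1$ and $\gamma=1$ for $\alpha>1$, while the
growth is $t/\ln t$ for $\alpha=1$ \cite{Havlin}.

The standard route to such results is a mean-field approximation in which the
comb is replaced by a continuous time random walk (CTRW) \cite{Havlin,Bala}. In
this way Yuste, Abad and Baumgaertner \cite{Yuste} obtained a closed expression
for the prefactor $D_0(\alpha)$ of $t^\gamma$. They assumed that the frozen
character of the disorder does not affect the leading behavior, and supported
this assumption by simulations. For $0.5\lesssim\alpha\lesssim1.5$, however,
their data had not converged at the longest simulated times.

Several works bear on the validity of the approximation. Aslangul, Pottier and
Chvosta \cite{Aslangul} argued that the leading long-time behavior is
self-averaging and agrees with mean-field theory. Revathi \emph{et al.}
\cite{Revathi} justified the mean-field diffusion constant, defined through
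first-passage times, under moment conditions. Durhuus, Jonsson and Wheater
\cite{Durhuus} proved that the mean-field spectral dimension is exact. The
closest rigorous result is due to Ben Arous, Cabezas, \v{C}ern\'y and Royfman
\cite{BCCR}. They showed that the rescaled walk converges to Brownian motion for
almost every comb when $\alpha>1$, and to the fractional kinetics process, in
probability over the combs, when $\alpha<1$. Heat kernel bounds for typical
combs were recently obtained in Ref.~\cite{DeAmbroggio}.

All these results concern the leading order. Subleading terms have been studied
for simpler hopping models, through low-frequency expansions in the moments of
the disorder \cite{Denteneer,Haus} and through upper bounds on homogenization
rates for traps of finite variance \cite{Andres}. Sample-to-sample fluctuations
of the diffusivity are also known for trap models of finite size \cite{Akimoto}.
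To our knowledge, neither the error of the CTRW result nor the fluctuations of
the MSD have been determined for the heavy-tailed comb.

The present work settles both questions. We show that the MSD of a given comb
equals the CTRW result plus a sum of independent single-tooth contributions, up
to a remainder that is rigorously controlled for \emph{every} tooth length
distribution. It follows that the CTRW result is asymptotically exact for almost
every comb, with no assumption on moments or on the shape of the tail. For
power-law teeth we obtain the behavior listed in Table~\ref{tab}, together with
all the amplitudes.

\begin{table}[h]
\caption{Order of the deviations from the CTRW result, relative to the MSD.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Range & Excess of the average & Width of the fluctuations & Limit law\\ \hline
$0<\alpha<1$ & $t^{-(1-\alpha)/4}$ & $t^{-(1-\alpha)/8}$ & Gaussian\\
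$\alpha=1$ & $(\ln t)^{-3/2}$ & $(\ln t)^{-1}$ & 1-stable\\
$1<\alpha<2$ & $t^{-(\alpha-1)/2}$ & $t^{-(\alpha-1)/(2\alpha)}$ & $\alpha$-stable\\
$\alpha=2$ & $t^{-1/2}\ln t$ & $t^{-1/4}(\ln t)^{1/2}$ & Gaussian\\
$\alpha>2$ & $t^{-1/2}$ & $t^{-1/4}$ & Gaussian
\end{tabular}
\end{ruledtabular}
\end{table}

The paper is organized as follows. Sec.~II defines the model. Sec.~III derives
the expansion and the almost sure result for arbitrary distributions. Sec.~IV
treats power-law teeth, and Sec.~V summarizes our conclusions. Appendix A
contains the estimates needed for complex Laplace variables, Appendix B the
bound on the remainder, Appendix C the passage to discrete time, and Appendix D
the limit laws for $\alpha\ge1$.

\section{Definition of the model}

A tooth with sites $y=1,\dots,\ell_x$ is attached to each site $(x,0)$ of an
infinite backbone. The lengths $\ell_x$ are independent and have a common
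distribution ${\cal P}$ on $\{1,2,\dots,\infty\}$. We use the dynamics simulated
in Ref.~\cite{Yuste}. From the backbone, the walker steps into the tooth with
probability $1/2$, and to the left or right with probability $1/4$ each. Inside
a tooth it steps up or down with probability $1/2$, and it stays in place if it
tries to step beyond the tip. The transition matrix $\mathsf P$ is thus
symmetric.

The walker starts at $(0,0)$. Since horizontal steps are unbiased, its MSD
\emph{on a given comb} is
\begin{equation}
M(t)=\langle x^2(t)\rangle=\frac12\sum_{j=0}^{t-1}{\rm Prob}[y(j)=0].
\label{MSD}
\end{equation}
The CTRW of Ref.~\cite{Yuste} follows the same rules, except that the length of
the current tooth is redrawn from ${\cal P}$ after each horizontal step. We
denote its MSD by $\Mc(t)$.

An overbar denotes the average over combs, and $\|X\|^2=\ov{|X|^2}$. The letters
$c$ and $C$ stand for positive constants that may change from line to line. We
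write $X\asymp Y$ if $cY\le X\le CY$, and $X\sim Y$ if $X/Y\to1$. The symbol
$\Rightarrow$ denotes convergence in distribution over combs, and $O_P$, $o_P$
denote orders in probability. In Sec.~III and Appendices A--C the constants do
not depend on ${\cal P}$.

The small parameter of the problem will turn out to be
\begin{equation}
\varepsilon_t^2=\frac{m_2(t)}{t^{1/2}\,m_1(t)^{3/2}},\qquad
m_k(t)=\ov{\min(\ell,\sqrt t\,)^k}.
\label{eps}
\end{equation}

\section{Self-averaging for arbitrary tooth length distributions}

\subsection{General formalism}

It is convenient to let the steps occur at the times of a Poisson process of
unit rate. We denote the resulting MSD by $M^{\rm c}(t)$. Appendix C shows that
$\|M(t)-M^{\rm c}(t)\|\le1$, which is negligible for all our purposes.

Let $\tilde p(x,y;s)$ be the Laplace transform of the probability that a walker
started at $(x,y)$ is on the backbone at time $t$. Along a tooth, the backward
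equation gives $\tilde p\propto\cosh[(\ell_x+\frac12-y)\xi]$, where
$\cosh\xi=1+s$. Setting $\tilde p(x,0;s)=4u_x$, the equation on the backbone
becomes
\begin{equation}
(-\Delta+V_x)\,u_x=1,\qquad s\widetilde M^{\rm c}(s)=2u_0 .
\label{schr}
\end{equation}
Here $\Delta u_x=u_{x+1}-2u_x+u_{x-1}$ and $V_x=V(s,\ell_x)$, with
\begin{equation}
V(s,\ell)=4s+2(1-U)=2s+2\sinh\xi\,\tanh[(\ell+\tfrac12)\xi],
\label{V}
\end{equation}
where $U=\tilde p(x,1;s)/\tilde p(x,0;s)$.

Tauberian theorems do not give access to subleading terms, so we shall invert
the Laplace transform directly. We therefore take $s=re^{i\vartheta}$ with
$|\vartheta|\le3\pi/4$, and $0<r\le1$ unless stated otherwise. We write $V(r)$
for the value of $V$ at the real point $s=r$, and we define
\begin{equation}
W=\ov{V(r)},\qquad \epsilon^2=\ov{V(r)^2}\big/W^{3/2}.
\end{equation}
Appendix A shows that
\begin{gather}
\re[e^{-i\vartheta/2}V(s)]\ge cV(r),\qquad |V(s)|\le CV(r),\label{sector}\\
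4r\le V(r)\le V(\lambda r)\le\lambda V(r)\quad(\lambda\ge1),\qquad
V(r)\asymp r\min(\ell,r^{-1/2}).\label{real}
\end{gather}
In particular $|\ov V|\asymp W$. Since $W^2\le\ov{V(r)^2}\le Cr^{1/2}W$, we also
have
\begin{equation}
W^{1/2}\le\epsilon^2\le C(r/W)^{1/2}\le C .
\label{epsb}
\end{equation}
At $r=1/t$ one has $\epsilon\asymp\varepsilon_t$, and $W$ takes a value
$W_t\asymp m_1(t)/t$.

\subsection{Expansion around the mean-field solution}

Let $v_x=V_x-\ov V$. The Green's function of $-\Delta+\ov V$ is
\begin{equation}
g_x=\frac{e^{-q|x|}}{2\sinh q},\qquad 2\cosh q=2+\ov V,\qquad
\sum_xg_x=\frac1{\ov V}.
\end{equation}
A long tooth is not always a weak perturbation. Following the usual practice for
disordered lattices \cite{Elliott}, we therefore sum the repeated visits to one
tooth by means of the single-site $T$ matrix
\begin{equation}
T_x=T(s,\ell_x)=\frac{v_x}{1+g_0v_x}.
\end{equation}
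According to Appendix A,
\begin{equation}
|g_x|\le CW^{-1/2}e^{-c\sqrt W|x|},\qquad |1+g_0v|\ge c .
\label{gb}
\end{equation}
As $\ov v=0$ and $\ov{|v|^2}\le C\epsilon^2W^{3/2}$, it follows that
\begin{equation}
\ov T=-g_0\,\ov{v^2/(1+g_0v)},\qquad |\ov T|\le CW\epsilon^2 .
\label{Tbar}
\end{equation}
We now define the remainder $\rho_x$ by
\begin{equation}
\ov V u_x=1-\phi_x+\rho_x,\qquad \phi_x=\sum_{x'}g_{x-x'}\,(T_{x'}-\ov T).
\label{rho}
\end{equation}
The field $\phi$ is a sum of independent centered terms, so
$\|\phi\|\le C\epsilon$ by Eq.~\eqref{gb}. The central estimate of this work,
proved in Appendix B, is
\begin{equation}
\|\rho\|\le C\epsilon^2,\qquad \big|\ov\rho+\ov T/\ov V\big|\le C\epsilon^3 .
\label{key}
\end{equation}

\subsection{Time domain and almost sure convergence}

Let ${\cal C}$ be the Hankel contour formed by the rays $\arg p=\pm3\pi/4$,
$|p|\ge1$, and by the arc of the unit circle that joins them through $p=1$. We
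set
\begin{equation}
\It[F]=\frac1{2\pi i}\int_{{\cal C},\,|p|\le t}e^{p}\,F(p/t)\,\frac{dp}{p},
\end{equation}
so that $\It[s^{-a}]=t^a/\Gamma(1+a)+O(e^{-t/2})$. The function $u_0$ is analytic
in the sector and obeys $|u_0|\le C/r$ for all $r>0$ (Appendix A). The Bromwich
line can therefore be deformed onto ${\cal C}$, which gives
$M^{\rm c}(t)=\It[2u_0]+O(e^{-t/2})$. Likewise (Appendix C),
\begin{equation}
\Mc(t)=\It[2/\ov V]+O(\varepsilon_t^4/W_t),\qquad \Mc(t)\asymp 1/W_t .
\label{ctrw}
\end{equation}

On the contour, Eq.~\eqref{real} gives $W\ge W_t$, $V(r)\le|p|V(1/t)$ and
$\epsilon\le C|p|\varepsilon_t$. Powers of $|p|$ are harmless because $e^p$
decays along the rays. Moreover $\varepsilon_t^4/W_t\ge c$ by Eq.~\eqref{epsb},
so errors of order one can be absorbed. Inserting Eq.~\eqref{rho} and using
Eq.~\eqref{key}, we obtain
\begin{gather}
M(t)=\Mc(t)-\sum_xk_t(x,\ell_x)+R_t,\qquad
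k_t(x,\ell)=\It\big[2g_xT(s,\ell)/\ov V\big],\label{main}\\
\|R_t\|\le C\varepsilon_t^2/W_t,\qquad |\ov{R_t}|\le C\varepsilon_t^3/W_t .
\label{R}
\end{gather}
The terms of the sum are real and independent, and they satisfy
\begin{equation}
|k_t(x,\ell)|\le CW_t^{-3/2}e^{-c\sqrt{W_t}|x|}\,[V(1/t,\ell)+W_t].
\label{kb}
\end{equation}
The variance of the sum is thus at most $C\varepsilon_t^2/W_t^2$. Its average
follows from Eq.~\eqref{Tbar}, which yields
\begin{equation}
\ov{M(t)}-\Mc(t)=\It\bigg[\frac{2g_0}{\ov V^{\,2}}\;
\ov{\Big(\frac{v^2}{1+g_0v}\Big)}\,\bigg]+O(\varepsilon_t^3/W_t).
\label{B}
\end{equation}
The expression in square brackets is bounded by $C|p|^2\varepsilon_t^2/W_t$.
Hence, for every distribution and every $t\ge1$,
\begin{equation}
\bigg\|\frac{M(t)}{\Mc(t)}-1\bigg\|\le C\varepsilon_t,\qquad
\bigg|\frac{\ov{M(t)}}{\Mc(t)}-1\bigg|\le C\varepsilon_t^2 .
\label{rate}
\end{equation}

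It remains to see that $\varepsilon_t$ is always small. Let
$h(L)=\ov{\min(\ell,L)}$, so that $h(1)=1$ and
$\ov{\min(\ell,L)^2}=1+2\int_1^Lyh'(y)\,dy$. Setting $L=\sqrt t$, exchanging the
order of integration and using the monotonicity of $h$, we find
\begin{equation}
\int_1^\infty\varepsilon_t^2\,\frac{dt}t
=2\int_1^\infty\frac{\ov{\min(\ell,L)^2}}{L^2h(L)^{3/2}}\,dL
\le2+4\int_1^\infty\frac{h'(y)}{h(y)^{3/2}}\,dy\le10 .
\end{equation}
When $t$ changes by a bounded factor, so does $\varepsilon_t$. Therefore
$\varepsilon_t\to0$, and $\sum_j\varepsilon_{t_j}^2<\infty$ along
$t_j=\lceil a^j\rceil$ for any $a>1$. By Eq.~\eqref{rate} and the Borel--Cantelli
lemma, $M(t_j)/\Mc(t_j)\to1$ almost surely. Both $M$ and $\Mc$ are nondecreasing,
and $\Mc(t_{j+1})/\Mc(t_j)\le a+o(1)$ (Appendix C). Letting $a\downarrow1$ along
a sequence, we conclude that for \emph{every} tooth length distribution
\begin{equation}
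\lim_{t\to\infty}\frac{M(t)}{\Mc(t)}=1\qquad\text{for almost every comb.}
\label{as}
\end{equation}

\section{Evaluation of the corrections for power-law teeth}

We now take the distribution of Ref.~\cite{Yuste},
${\cal P}(\ell)=\ell^{-\alpha}-(\ell+1)^{-\alpha}$. In this case
$\varepsilon_t^2$ is of the order given in the second column of
Table~\ref{tab}. By the bound following Eq.~\eqref{B} and dominated convergence,
it is enough to evaluate the integrand of that equation at fixed $p=st$.

We shall use $\xi=\sqrt{2s}\,[1+O(r)]$, $g_0\sim1/(2\ov V^{1/2})$ and
\begin{equation}
\ov{F[(\ell+\tfrac12)\xi]}\sim\xi^\alpha\,\alpha\int_0^\infty
y^{-1-\alpha}F(y)\,dy .
\label{tail}
\end{equation}
Equation \eqref{tail} follows by rescaling $\ell$ with $|\xi|$ and rotating the
path of integration. It applies to the functions $F$ met below, which are
analytic for $\re y>0$ and are bounded in closed subsectors by
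$C\min(|y|^{a},|y|^{a'})$ with $a<\alpha<a'$.

Two such integrals, $I_k=\alpha\int_0^\infty y^{-1-\alpha}\tanh^ky\,dy$, have
closed forms:
\begin{equation}
I_1=\frac{\alpha\,(2^{1+\alpha}-1)\,\zeta(1+\alpha)}{\pi^{\alpha}\cos(\pi\alpha/2)},
\qquad
I_2=\frac{\alpha(1+\alpha)(2^{2+\alpha}-1)\,\zeta(2+\alpha)}
{\pi^{1+\alpha}\sin(\pi\alpha/2)},
\end{equation}
for $\alpha<1$ and $\alpha<2$, respectively. They are obtained by inserting
$\tanh y=\sum_{j\ge0}2y/[y^2+\pi^2(j+\frac12)^2]$, after an integration by parts
has brought $I_2$ to the form
$\alpha(1+\alpha)\int_0^\infty y^{-2-\alpha}(y-\tanh y)\,dy$.

\subsection{Case $0<\alpha<1$}

For $F=\tanh$, the error in Eq.~\eqref{tail} is $O(|\xi|)$. Indeed, this is the
cost of replacing $\ell+\frac12$ by a continuous variable with density
$\alpha\ell^{-1-\alpha}$ on $[1,\infty)$, and of lowering the limit of
integration to zero. With $\gamma=(1+\alpha)/2$ and $b=2^{1+\gamma}I_1$, we thus
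have
\begin{equation}
\ov V=bs^\gamma+O(r),\qquad \ov{V^2}\sim2^{3+\alpha/2}I_2\,s^{1+\alpha/2}.
\label{moments}
\end{equation}
Equation \eqref{ctrw} then gives
\begin{equation}
\Mc(t)=D_0t^\gamma+O(t^\alpha),\qquad
D_0=\frac{2^{-\gamma}}{I_1\Gamma(1+\gamma)} .
\label{D0}
\end{equation}
This is the coefficient found in Ref.~\cite{Yuste}. By Eq.~\eqref{as}, it
describes almost every individual comb.

Since $|g_0v|\le C(r/W)^{1/2}\to0$ uniformly in $\ell$, and since
$\ov V^{\,2}$ is negligible compared with $\ov{V^2}$, the bracket in
Eq.~\eqref{B} is asymptotic to $\ov{V^2}/\ov V^{\,5/2}$. Therefore
\begin{equation}
\ov{M(t)}=D_0t^\gamma+[A+o(1)]\,t^{(1+3\alpha)/4},\qquad
A=\frac{2^{-3\gamma/2}\,I_2}{I_1^{5/2}\,\Gamma\!\left(\frac{5+3\alpha}4\right)}.
\label{A}
\end{equation}
As $(1+3\alpha)/4>\alpha$, the leading correction is entirely absent from the
CTRW result \eqref{D0}. It is positive and decays slowly. For $\alpha=1/2$ it
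amounts to a fraction of about $0.36\,t^{-1/8}$ of the leading term.

To obtain the fluctuations we set $x=zt^{\gamma/2}/\sqrt b$ and
$\ell=\lambda\sqrt{t/2}$. At fixed $z$ and $\lambda$, Eq.~\eqref{main} gives
$t^{-(1+3\alpha)/4}k_t\to(2/b)^{3/2}K(z,\lambda)$, where
\begin{equation}
K(z,\lambda)=\frac1{2\pi i}\int_{\cal C}e^{\,p-|z|p^{\gamma/2}}\,
p^{-(1+3\gamma)/2}\tanh(\lambda\sqrt p\,)\,dp .
\end{equation}
By Eq.~\eqref{kb}, the rescaled kernel is bounded by
$Ce^{-c|z|}[\min(\lambda,1)+t^{-\alpha/2}]$. In its mean square, the first term
contributes at order $t^{-\alpha/2}$, while the second term and the squared
average contribute $O(t^{-\alpha})$. By dominated convergence, the variance of
$\sum_xk_t$ is then asymptotic to $\sigma^2t^{(3+5\alpha)/4}$, with
\begin{equation}
\sigma^2=\frac{2^{3+\alpha/2}\,\alpha}{b^{7/2}}\int_{-\infty}^\infty dz
\int_0^\infty\frac{K(z,\lambda)^2}{\lambda^{1+\alpha}}\,d\lambda .
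\end{equation}
This constant is positive, since $K(0,\infty)=1/\Gamma[(1+3\gamma)/2]$.

Each term of the sum is $O(t^{(1+3\alpha)/4})$, which is negligible compared
with the standard deviation. Lindeberg's theorem \cite{Feller} therefore applies.
The average of the sum and $\|R_t\|$ are also $O(t^{(1+3\alpha)/4})$, so that
\begin{equation}
\frac{M(t)-D_0t^\gamma}{t^{(3+5\alpha)/8}}\Rightarrow{\cal N}(0,\sigma^2),
\label{clt}
\end{equation}
where ${\cal N}(0,\sigma^2)$ is the centered Gaussian law of variance $\sigma^2$.
The exponent has a simple meaning. The walker explores about $t^{\gamma/2}$
teeth, of which only about $t^{(1-\alpha)/4}$ are longer than $\sqrt t$. These
few teeth control the motion, and their number has relative fluctuations of
order $t^{-(1-\alpha)/8}$.

\subsection{Case $\alpha>1$}

Let $\mu=1+\ov\ell=1+\zeta(\alpha)$ and $D_0=1/(2\mu)$, the known diffusion
coefficient \cite{Bala,Revathi,Yuste}. From Eq.~\eqref{V},
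\begin{equation}
\ov V=4\mu s-2\sinh\xi\;
\ov{\big\{(\ell+\tfrac12)\xi-\tanh[(\ell+\tfrac12)\xi]\big\}}+O(r^2).
\label{Vgt}
\end{equation}

For $1<\alpha<2$, teeth with $\ell$ of order $\sqrt t$ dominate both the average
in Eq.~\eqref{Vgt} and the one in Eq.~\eqref{B}. For such teeth
$g_0v\sim\sqrt{D_0}\tanh(\ell\xi)$ is of order one, so the denominator of the $T$
matrix matters. The bound $|v|\le Cr\min(\ell,r^{-1/2})$ allows us to pass to the
limit as in Eq.~\eqref{tail}, with the result
\begin{equation}
\Mc(t)-D_0t\sim A'J_1\,t^{(3-\alpha)/2},\qquad
\ov{M(t)}-D_0t\sim A'(J_1+J_2)\,t^{(3-\alpha)/2}.
\label{mid}
\end{equation}
Here $A'=2^{(1+\alpha)/2}D_0^2/\Gamma[(5-\alpha)/2]$ and
\begin{equation}
J_1=\alpha\int_0^\infty\frac{y-\tanh y}{y^{1+\alpha}}\,dy,\qquad
J_2=\alpha\int_0^\infty\frac{\sqrt{D_0}\,\tanh^2y}{1+\sqrt{D_0}\tanh y}\,
\frac{dy}{y^{1+\alpha}} .
\end{equation}
In this range the CTRW gives the right exponent for the correction, but it
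underestimates the amplitude.

For $\alpha\ge2$, Eqs.~\eqref{Vgt} and \eqref{ctrw} show that $\Mc-D_0t$ is
$O(\sqrt t)$ if $\alpha=2$ and $o(\sqrt t)$ if $\alpha>2$. When $\alpha>2$,
dominated convergence gives $\ov{v^2/(1+g_0v)}\sim16s^2\,{\rm Var}\,\ell$, where
${\rm Var}\,\ell=2\zeta(\alpha-1)-\zeta(\alpha)-\zeta(\alpha)^2$. When $\alpha=2$,
we split the average at $\ell=\delta\sqrt t$. The longer teeth contribute
$O(r^2\ln\delta^{-1})$, and the shorter ones
$16s^2[1+O(\delta)+o(1)]\ln t$. Letting $\delta\to0$ after $t\to\infty$, we
obtain
\begin{equation}
\ov{M(t)}-D_0t\sim\frac{\sqrt{t/\pi}}{\mu^{5/2}}\times
\begin{cases}\ln t,&\alpha=2,\\ {\rm Var}\,\ell,&\alpha>2.\end{cases}
\label{high}
\end{equation}
The second line is the counterpart of the familiar $\sqrt t$ corrections in
chains with weak static disorder \cite{Denteneer,Haus}.

The fluctuations are governed by the diffusion length $N=\sqrt{t/\mu}$ and by the
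profile
\begin{equation}
w(z)=\int_{|z|}^\infty{\rm erfc}(y)\,dy .
\end{equation}
Let $a_N=N^{1/\alpha}$ for $\alpha<2$, $a_N=(N\ln N)^{1/2}$ for $\alpha=2$, and
$a_N=(N\,{\rm Var}\,\ell)^{1/2}$ for $\alpha>2$. Appendix D shows that
\begin{equation}
\frac{\mu}{Na_N}\,[D_0t-M(t)]\Rightarrow Y,\qquad
\ln\ov{e^{i\omega Y}}=\int_{-\infty}^\infty\Psi[\omega w(z)]\,dz,
\label{Y}
\end{equation}
where
\begin{equation}
\Psi(\omega)=\begin{cases}
-\Gamma(1-\alpha)\,(-i\omega)^\alpha,&1<\alpha<2,\\
-\omega^2/2,&\alpha\ge2.\end{cases}
\label{Psi}
\end{equation}
For $1<\alpha<2$ the law of $Y$ is stable and totally skewed, with its heavy tail
corresponding to unusually slow combs. For $\alpha\ge2$ it is Gaussian with
variance $\int w^2dz=2(\sqrt2-1)/(3\sqrt\pi)$. This value follows from Parseval's
identity, the Fourier transform of $w$ being $2(1-e^{-\omega^2/4})/\omega^2$.

\subsection{Case $\alpha=1$}

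Splitting the average of $V$ at $\ell=1/|\xi|$, we find
\begin{equation}
\ov V=2s\ln(1/r)+O(r),
\label{V1}
\end{equation}
whence $t/\Mc(t)=\ln t+O(1)$. By Eq.~\eqref{as}, $M(t)\sim t/\ln t$ for almost
every comb. The second relation in Eq.~\eqref{moments} still holds, now with
$I_2=14\zeta(3)/\pi^2$, and again $g_0v\to0$ uniformly in $\ell$.
Equation \eqref{B} then yields
\begin{equation}
\ov{M(t)}-\Mc(t)\sim\frac{28\,\zeta(3)}{\pi^2}\,\frac{t}{(\ln t)^{5/2}} .
\label{crit}
\end{equation}

In particular $t/\ov{M(t)}=\ln t+O(1)$. A typical comb behaves differently at
this order. Appendix D shows that
\begin{equation}
\frac t{M(t)}-\ln t+\ln\ln t\Rightarrow\ln2+2\gamma_E+4Y .
\label{Y1}
\end{equation}
Here $\gamma_E$ is Euler's constant, and $Y$ is the 1-stable variable defined by
the second formula in Eq.~\eqref{Y} with
\begin{equation}
\Psi(\omega)=\int_0^\infty\big(e^{i\omega y}-1-i\omega y\,{\bf 1}_{y\le1}\big)
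\frac{dy}{y^2}.
\label{Psi1}
\end{equation}
The term $\ln\ln t$ arises because the longest tooth met by the walker typically
has a length of order $\sqrt{t/\ln t}$, whereas the disorder average is sensitive
to all lengths up to $\sqrt t$.

\section{Summary and outlook}

We have shown that the CTRW gives the exact long-time MSD of almost every random
comb, whatever the distribution of its independent tooth lengths
[Eq.~\eqref{as}]. The errors are controlled by the single parameter
$\varepsilon_t$ [Eq.~\eqref{rate}]. The mean-square bound is attained for
power-law teeth with $\alpha<1$ or $\alpha>2$, and the bound on the average is
attained for every $\alpha$.

For such teeth, the diffusion coefficient of Ref.~\cite{Yuste} is thereby proved
sample by sample and supplemented by the leading effects of frozen disorder.
These are the excess of the average, Eqs.~\eqref{A}, \eqref{mid}, \eqref{high}
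and \eqref{crit}, and the limit laws \eqref{clt}, \eqref{Y} and \eqref{Y1}. The
excess is always positive and decays most slowly near $\alpha=1$. This agrees
qualitatively with the slow approach from above reported in Ref.~\cite{Yuste},
although we have made no numerical comparison.

The amplitudes refer to a walker that starts on the backbone, and they may differ
for other initial conditions. Fluorescence recovery curves are not treated here.
They lead to Eq.~\eqref{schr} with a nonuniform source, which suggests that their
sample-to-sample fluctuations can be studied by the same method.

\section*{Appendix A: Estimates for complex $s$}

\emph{The potential.} Let $\mathsf A$ be the restriction of $1-\mathsf P$ to the
sites $1\le y\le\ell$ of a finite tooth. This matrix is symmetric and positive
definite. One has $U(s)=\frac12[(s+\mathsf A)^{-1}]_{11}$ and $U(0)=1$, so the
spectral decomposition of $\mathsf A$ gives
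\begin{equation}
V(s,\ell)=4s+\sum_jc_j\,\frac{s}{s+\lambda_j},\qquad c_j\ge0,\quad\lambda_j>0 .
\end{equation}
Each term has an argument between $0$ and $\vartheta$. Moreover
$\cos(\vartheta/2)(r+\lambda_j)\le|s+\lambda_j|\le r+\lambda_j$. This proves
Eq.~\eqref{sector} and the first part of Eq.~\eqref{real} for all $r>0$. The
second part follows from Eq.~\eqref{V} and $\tanh y\asymp\min(y,1)$. Infinite
teeth are covered by letting $\ell\to\infty$.

\emph{The kernel $g_x$.} For $|\arg z|\le3\pi/4$ and $0<|z|\le C$, the root of
$2\cosh q=2+z$ with $\re q>0$ is continuous in $z$, and $q\sim\sqrt z$ as
$z\to0$. By compactness, $\re q\asymp|q|\asymp|\sinh q|\asymp|z|^{1/2}$. Taking
$z=\ov V$ gives the first bound in Eq.~\eqref{gb}. Taking $z=2s$ shows that $\xi$
stays in a closed subsector of the right half plane. There the derivative of
$\tanh y$ is bounded, and $|y-\tanh y|\le C\min(|y|,|y|^3)$.

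Next let $f_x=e^{-q|x|}$ and $\nabla f_x=f_{x+1}-f_x$. Since
$(-\Delta+\ov V)f_x=\delta_{x0}/g_0$, summation by parts gives
\begin{equation}
g_0^{-1}+v=\sum_x|\nabla f_x|^2+\ov V\sum_{x\ne0}|f_x|^2+V .
\end{equation}
After multiplication by $e^{-i\vartheta/2}$, all three terms have positive real
part, and that of the second is at least $cW^{1/2}$. As $|g_0|\asymp W^{-1/2}$,
the second bound in Eq.~\eqref{gb} follows.

\emph{The solution $u_x$.} Here $r>0$ is arbitrary, and $|f|_2$ denotes the norm
in $\ell^2(\mathbb Z)$. By Eq.~\eqref{sector}, the bounded operator
$H=-\Delta+V$ satisfies
\begin{equation}
\re\big[e^{-i\vartheta/2}(f,Hf)\big]\ge cQ,\qquad Q=|\nabla f|_2^2+r|f|_2^2 .
\end{equation}
It therefore has an inverse $G(x,x')$, which is symmetric and analytic in $s$.

We use the exponential weights of Combes and Thomas \cite{Combes}. Let
$\theta_x=e^{\eta\min(|x|,n)}$ with $\eta\le1$, and let $f_x=\theta_xG(x,0)$.
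Then $(f,\theta H\theta^{-1}f)=f_0^*$, and the left-hand side differs from
$(f,Hf)$ by at most $C(\eta|\nabla f|_2|f|_2+\eta^2|f|_2^2)$. Choosing
$\eta=c\min(\sqrt r,1)$ with $c$ small, we get $Q\le C|f_0|$.

For $r\le1$, the inequality $|f_0|^2\le2|f|_2|\nabla f|_2\le r^{-1/2}Q$ now gives
$|f|_2\le Cr^{-3/4}$. For $r\ge1$, the inequality $|f_0|\le|f|_2$ gives
$|f|_2\le C/r$. Letting $n\to\infty$ and applying the Cauchy--Schwarz inequality,
we find in both cases
\begin{equation}
\sum_x|G(0,x)|\le C\eta^{-1/2}|f|_2\le C/r .
\label{CT}
\end{equation}
The series converges locally uniformly in $s$, and the argument works in any
sector $|\vartheta|\le\vartheta_0<\pi$. Thus $\sum_{x'}G(x,x')$ is an analytic,
bounded solution of Eq.~\eqref{schr}. For real $s>0$ it coincides with $u_x$,
because bounded solutions are unique by the maximum principle.

\section*{Appendix B: Bound on the remainder}

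All fields in this appendix are stationary in $x$ and bounded at fixed $s$. Write
$\phi_x=g_0(T_x-\ov T)+\phi'_x$, where $\phi'_x$ is independent of $\ell_x$.
Applying $H$ to Eq.~\eqref{rho} and using $(1+g_0v)T=v$, we obtain
\begin{equation}
H\rho=S,\qquad S_x=-\ov T-\ov Tg_0v_x+v_x\phi'_x .
\label{source}
\end{equation}
We use the pair of dual norms familiar from the theory of reversible Markov
processes \cite{Kipnis},
\begin{equation}
\|f\|_+^2=\ov{|\nabla f|^2}+W\,\ov{|f|^2},\qquad
\|S\|_-^2=\sum_xg_x(r)\,\ov{S_0^*S_x}.
\end{equation}
Here $g_x(r)$ is the kernel of $(-\Delta+W)^{-1}$. The Cauchy--Schwarz inequality
for this positive operator gives $|\ov{f^*S}|\le\|f\|_+\|S\|_-$.

\emph{Size of the source.} The constant term in $S$ has squared norm
$|\ov T|^2/W\le CW\epsilon^4$. The $v_x$ are independent and centered, so
\begin{equation}
\|v\|_-^2=g_0(r)\,\ov{|v|^2}\le CW\epsilon^2 .
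\label{vminus}
\end{equation}
The second term in $S$ therefore has squared norm at most $CW^2\epsilon^6$.

For the third term, the contribution of $x=0$ is
$g_0(r)\ov{|v|^2}\,\ov{|\phi'|^2}\le CW\epsilon^4$. For $x\ne0$ we expand both
factors $\phi'$. A product has nonzero average only if $v_0$ is matched by the
term of $\phi'_x$ at site $0$, and $v_x$ by the term of $\phi'_0$ at site $x$.
Hence
\begin{equation}
\ov{(v_0\phi_0')^*\,v_x\phi'_x}=|g_x|^2\,\big|\ov{v^*(T-\ov T)}\big|^2
\le C|g_x|^2W^3\epsilon^4 .
\end{equation}
Since $\sum_xg_x(r)|g_x|^2\le CW^{-2}$, these terms also add up to at most
$CW\epsilon^4$. Altogether,
\begin{equation}
\|S\|_-\le CW^{1/2}\epsilon^2 .
\label{Sb}
\end{equation}

\emph{Energy estimate.} We multiply Eq.~\eqref{source} by
$e^{-i\vartheta/2}\rho^*$, average, and take the real part. By
Eq.~\eqref{sector},
\begin{equation}
{\cal E}\equiv\ov{|\nabla\rho|^2}+\ov{V(r)|\rho|^2}\le C\|\rho\|_+\|S\|_- .
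\label{energy}
\end{equation}
The difficulty is that $V(r)$ may be much smaller than $W$ at most sites, so that
${\cal E}$ does not obviously control $\|\rho\|_+^2$.

Let $n=\lceil W^{-1/2}\rceil$, and call a comb good if
$\sum_{x=0}^{n-1}V_x(r)\ge nW/2$. Since $V(r)\ge0$, one has
$\ov{e^{-\lambda V(r)}}\le\exp[-\lambda W+\lambda^2\ov{V(r)^2}/2]$ for
$\lambda\ge0$. Optimizing the exponential Chebyshev inequality over $\lambda$
gives the standard lower-tail bound \cite{Maurer}
\begin{equation}
{\rm Prob}(\text{not good})\le\exp\big[-nW^2/\big(8\ov{V(r)^2}\big)\big]
\le e^{-1/(8\epsilon^2)} .
\label{bad}
\end{equation}
On a good comb, we compare $\rho_0$ with the value of $\rho$ at the site of
$\{0,\dots,n-1\}$ where $|\rho|$ is smallest. This gives
\begin{equation}
|\rho_0|^2\le\frac4{nW}\sum_{x=0}^{n-1}V_x(r)|\rho_x|^2
+2n\sum_{x=0}^{n-1}|\nabla\rho_x|^2 .
\end{equation}
By stationarity and $n^2\le C/W$, good combs contribute at most $C{\cal E}$ to
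$W\ov{|\rho|^2}$.

For the other combs a crude bound suffices. As $|T|\le Cr^{1/2}\le CW^{1/2}$,
\begin{equation}
\ov{|\phi|^4}\le3\|\phi\|^4+\sum_x|g_x|^4\,\ov{|T-\ov T|^4}
\le C(\epsilon^4+\epsilon^2)\le C .
\end{equation}
Together with Eqs.~\eqref{CT} and \eqref{epsb}, this yields
$(\ov{|\rho|^4})^{1/4}\le CW/r\le C\epsilon^{-4}$. By Eq.~\eqref{bad} and the
Cauchy--Schwarz inequality, these combs contribute at most
$CW\epsilon^{-8}e^{-1/(16\epsilon^2)}\le CW\epsilon^4$ to $W\ov{|\rho|^2}$.

Combining the two contributions with Eqs.~\eqref{Sb} and \eqref{energy}, we find
\begin{equation}
\|\rho\|_+^2\le CW^{1/2}\epsilon^2\|\rho\|_++CW\epsilon^4 .
\end{equation}
Thus $\|\rho\|_+\le CW^{1/2}\epsilon^2$, which implies the first bound in
Eq.~\eqref{key}. Finally, the average of Eq.~\eqref{source} reads
$\ov V\,\ov\rho+\ov T=-\ov{v\rho}$. By Eq.~\eqref{vminus},
$|\ov{v\rho}|\le\|v\|_-\|\rho\|_+\le CW\epsilon^3$, which is the second bound.

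\section*{Appendix C: Discrete time and the CTRW}

Close the backbone into a ring of $n$ sites, and let $\chi$ be its indicator
function. By Eq.~\eqref{MSD}, the difference $M-M^{\rm c}$ for a walker started
at $(x,0)$ is the value at that site of $\frac12d_t(\mathsf P)\chi$, where
\begin{equation}
d_t(\lambda)=\frac{e^{-t(1-\lambda)}-\lambda^t}{1-\lambda}.
\end{equation}
For $-1\le\lambda\le0$ one has $|d_t|\le2$. For $0\le\lambda\le1$, setting
$y=1-\lambda$, one has $0\le d_t\le\frac12tye^{-(t-1)y}\le\frac12$. Since
$\mathsf P$ is symmetric, the squared differences summed over the $n$ starting
points are at most $n$. Averaging over combs and letting $n\to\infty$ at fixed
$t$, we get $\|M-M^{\rm c}\|\le1$.

The CTRW is described by a Markov chain on the pairs $(\ell,y)$, which is
reversible with weights ${\cal P}(\ell)$. The same argument therefore gives
$|\Mc-\Mc^{\rm c}|\le1$. The spectral theorem also gives
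\begin{equation}
\Mc^{\rm c}(t)=\frac12\int\frac{1-e^{-\lambda t}}{\lambda}\,\Pi(d\lambda),\qquad
s\widetilde M_{\rm CTRW}^{\rm c}(s)=\frac12\int\frac{\Pi(d\lambda)}{s+\lambda},
\label{spec}
\end{equation}
with a probability measure $\Pi$ on $[0,2]$. The first expression is concave in
$t$ and is comparable with the second one at $s=1/t$. The second is $O(1/r)$
throughout the sector.

On a tooth of given length, the waiting time between horizontal steps has Laplace
transform $1/(2+2s-U)=2/(2+V)$. The renewal equation then yields
\begin{equation}
s\widetilde M_{\rm CTRW}^{\rm c}(s)=\frac1\Omega-1,\qquad
\Omega=\ov{V/(2+V)}=\tfrac12\ov V-\tfrac12\ov{V^2/(2+V)} .
\end{equation}
At $s=1/t$ this shows that $\Mc\asymp1/W_t$, so that $\Mc\to\infty$. Concavity
then gives the bound on $\Mc(t_{j+1})/\Mc(t_j)$ used in Sec.~III.

For complex $s$, the quantity $V/(2+V)=1/(1+2/V)$ has an argument between $0$ and
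$\vartheta$ and a modulus of order $V(r)$. Hence $|\Omega|\ge cW$, and
Eq.~\eqref{epsb} gives
\begin{equation}
\big|\Omega^{-1}-1-2/\ov V\big|\le C\,\ov{V(r)^2}/W^2
=C\epsilon^2W^{-1/2}\le C\epsilon^4/W .
\end{equation}
Inversion along ${\cal C}$ completes the proof of Eq.~\eqref{ctrw}.

\section*{Appendix D: Limit laws for $\alpha\ge1$}

For $\alpha>1$ we keep $\mu$, $N$ and $a_N$ as in Sec.~IV\,B, and set
$\nu=\ov\ell$. For $\alpha=1$ we set $\mu=\frac12\ln t$,
$a_N=N=\sqrt{t/\mu}$ and $\nu=\ov{\ell\,{\bf 1}_{\ell\le N}}$. In both cases
$W_t\asymp N^{-2}$, and $\ov V\sim4p/N^2$ at fixed $p$. The scale of the
fluctuations is $\Lambda=Na_N/\mu$. Table~\ref{tab} shows that
$\varepsilon_t^2/W_t=o(\Lambda)$, so $R_t$ and the error in Eq.~\eqref{ctrw} can
be dropped. Let $\beta=\min(\alpha,3/2)$.

\emph{Linearization.} Equation \eqref{V} gives
$|V-4s(\ell+1)|\le Cr^{3/2}\ell^2$ for all $\ell$. Since also
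$|T-v|\le CW^{-1/2}|v|^2$, we have
\begin{equation}
|T-4s(\ell+1)+\ov V|\le C(r^{3/2}\ell^2+W^{3/2}).
\end{equation}
Replacing $T$ by $4s(\ell+1)-\ov V$ therefore changes the sum in
Eq.~\eqref{main} by at most $C\sum_xe^{-c|x|/N}(\mu^{-3/2}\ell_x^2+1)$. Using
$\ov{\min(1,y\ell^2)}\le Cy^{\beta/2}$, we find for any $L>0$
\begin{equation}
{\rm Prob}\Big(\sum_xe^{-c|x|/N}\ell_x^2>L\Big)
\le\sum_x\ov{\min\big(1,e^{-c|x|/N}\ell^2/L\big)}\le CNL^{-\beta/2}.
\end{equation}
The change is thus $O_P(\mu^{-3/2}N^{2/\beta}+N)=o_P(\Lambda)$.

Now set $\kappa_t(x)=\It[8sg_x/\ov V]$ and $\hat\mu=\ov V/(4s)$. Since
$\sum_xg_x=1/\ov V$, the linearized form of Eq.~\eqref{main} is
\begin{equation}
M(t)=\It\bigg[\frac1{2s(1+\nu)}
-\frac{(\hat\mu-1-\nu)^2}{2s(1+\nu)\hat\mu^2}\bigg]
-\sum_x\kappa_t(x)(\ell_x-\nu)+o_P(\Lambda).
\end{equation}
For $\alpha>1$, Eq.~\eqref{Vgt} gives $\hat\mu-1-\nu=O(r^{(\beta-1)/2})$, so the
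second term in the bracket contributes $O(t^{2-\beta})$. For $\alpha=1$,
\begin{equation}
1+\nu=\sum_{j\le N+1}\frac1j=\ln N+\gamma_E+o(1).
\label{nu}
\end{equation}
Equation \eqref{V1} then gives $\hat\mu-1-\nu=O(\ln\mu+\ln|p|)$. As
$|\hat\mu|\ge c\mu/|p|$, the contribution is $O(t\mu^{-3}\ln^2\mu)$. In both cases
it is $o(\Lambda)$, and hence
\begin{equation}
M(t)=\frac t{2(1+\nu)}-\Lambda\,[Y_t+o_P(1)],\qquad
Y_t=\frac1\Lambda\sum_x\kappa_t(x)(\ell_x-\nu).
\label{lin}
\end{equation}

\emph{Convergence of $Y_t$.} By Eq.~\eqref{gb},
$\mu|\kappa_t(x)|/N\le Ce^{-c|x|/N}$. When $x/N\to z$,
\begin{equation}
\frac\mu N\kappa_t(x)\to\frac1{4\pi i}\int_{\cal C}
e^{\,p-2|z|\sqrt p}\,p^{-3/2}\,dp=w(z).
\end{equation}
Let $\Psi_N(\omega)=N\ln\ov{e^{i\omega(\ell-\nu)/a_N}}$. Since
${\rm Prob}(\ell\ge j)=j^{-\alpha}$, the classical stable and normal limit
theorems for independent identically distributed variables
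\cite[Chap.~XVII]{Feller} state that $\Psi_N\to\Psi$ uniformly on bounded sets,
with $\Psi$ given by Eq.~\eqref{Psi} or \eqref{Psi1}. Splitting the average at
$\ell=a_N$ also shows that $|\Psi_N(\omega)|\le C|\omega|^{1/2}$ on such sets.
By independence and dominated convergence,
\begin{equation}
\ln\ov{e^{i\omega Y_t}}=\frac1N\sum_x\Psi_N\big[\omega\mu\kappa_t(x)/N\big]
\to\int_{-\infty}^\infty\Psi[\omega w(z)]\,dz ,
\end{equation}
so that $Y_t\Rightarrow Y$.

For $\alpha>1$, Eq.~\eqref{lin} now gives Eq.~\eqref{Y}. For $\alpha=1$ one has
$\Lambda=t/\mu^2$ and $1+\nu\sim\mu$, so Eq.~\eqref{lin} gives
$t/M(t)=2(1+\nu)+4Y_t+o_P(1)$. Inserting Eq.~\eqref{nu} with $N^2=2t/\ln t$, we
arrive at Eq.~\eqref{Y1}.

\end{document}
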